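\documentclass[12pt]{amsart}

\usepackage{amssymb, tikz, hyperref}
\usetikzlibrary{decorations.markings}
\tikzset{web/.style={thick, postaction={decorate},
 decoration={markings, mark=at position 0.6 with {\arrow{stealth}}}},
 every node/.style={font=\scriptsize}}
\newcommand{\annulus}{\draw[gray] (-2,0)--(2,0) (-2,4)--(2,4);
 \draw[gray,dashed] (-2,0)--(-2,4) (2,0)--(2,4);}
\newcommand{\diamondweb}{
 \draw[web] (0,0)--node[right]{$k$}(0,1);
 \draw[web] (0,1)--node[below left]{$m$}(-.9,2);
 \draw[web] (0,1)--node[below right]{$k-m$}(.9,2);
 \draw[web] (2,2)--node[below]{$j$}(.9,2);
 \draw[web] (.9,2)--node[above right]{$k+l$}(0,3);
 \draw[web] (0,3)--node[above left]{$l$}(-.9,2);
 \draw[web] (-.9,2)--node[below]{$j$}(-2,2);
 \draw[web] (0,3)--node[right]{$k$}(0,4);}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SLd}{\mathrm{SL}_d}
\newcommand{\SSS}{\mathcal S^q_{\SLd}}
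\newcommand{\Ak}{\mathcal A_k}
\newcommand{\PP}{\widehat P_d^{(n,i)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Central skeins from a factorization]{Central $\SLd$--skeins from a factorization\\ in the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and Higgins constructed central elements in the $\SLd$--skein algebra of a surface at roots of unity, by threading certain polynomials along framed links. We give a short proof of their theorem. It consists of factoring a characteristic polynomial whose coefficients are skeins in the annulus, and then forming a telescoping product. The argument treats edges of all weights at once and never divides by a quantum integer, so it also removes one of the two hypotheses on the root of unity.
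\end{abstract}

\maketitle

The \emph{$\SLd$--skein module} $\SSS(M)$ of an oriented $3$--manifold $M$ is a vector space spanned by weighted graphs in $M$, called webs. It quantizes the ring of functions on the $\SLd$--character variety of $M$, and depends on a nonzero complex number $q^{\frac1d}$. For a thickened surface $S\times[0,1]$ it is an algebra $\SSS(S)$, whose center becomes large when $q$ is a root of unity. This was discovered for $d=2$ by Bonahon and Wong \cite{BW}, whose central elements come from Chebyshev polynomials. L\^e \cite{Le} then derived their centrality from a computation in the annulus, and Bonahon and Higgins \cite{BH} extended the construction to every $d$.

The Chebyshev polynomials are replaced in \cite{BH} by the \emph{reduced power elementary polynomials} $\PP\in\Z[e_1,\dots,e_{d-1}]$, where $n\geq1$ and $1\leq i\leq d-1$. For $g\in\SLd$, they express the coefficients of the characteristic polynomial of $g^n$ in terms of those of $g$. To \emph{thread} such a polynomial along a framed knot, one reads each variable $e_j$ as a parallel copy of the knot with weight $j$. See \S\S\ref{sect:Thread}--\ref{sect:Pols} for the definitions.

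\begin{thm}
\label{thm:Central}
Assume that $q^{\frac{2n}d}=1$. Let $S$ be an oriented surface, let $L_1$, \dots, $L_c$ be the components of an oriented framed link in $S\times[0,1]$, and let $i_1$, \dots, $i_c\in\{1,\dots,d-1\}$. Threading $\widehat P_d^{(n,i_r)}$ along $L_r$ for every $r$ gives a central element of $\SSS(S)$.
\end{thm}

This follows from a statement about arbitrary $3$--manifolds. Call a polynomial \emph{transparent} if a knot threaded by it can be moved through any web without changing the resulting skein.

\begin{thm}
\label{thm:Transparent}
Assume that $q^{\frac{2n}d}=1$. For $1\leq i\leq d-1$, the polynomial $\PP$ is transparent in the skein module of every oriented $3$--manifold.
\end{thm}

These are Theorems~1 and 2 of \cite{BH}, without the additional hypothesis made there that $q^{2a}\neq1$ for $2\leq a\leq\frac d2$. That this hypothesis could be dropped was predicted in \cite[Remark~15]{BH}.

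The idea of the proof is the following. When a matrix preserves a $k$--dimensional subspace, its characteristic polynomial splits into factors of degrees $k$ and $d-k$. In the same way, the ``characteristic polynomial'' of a loop crossing an edge of weight $k$ splits as $T(q^{\mp1}t)X(t)$, where the sign records whether the loop passes over or under the edge. Passing from $g$ to $g^n$ amounts to multiplying over all rotations of $t$ by $n$--th roots of unity. Since $q^2$ is one of these roots, the product does not see the sign.

The reduction to the annulus is that of \cite{Le, BH}, and the case $k=1$ of our formula~\eqref{eq:Coefficients} is \cite[Lemma~9]{BH}. Generating series were used by Morton \cite{Mor1, Mor2} to compare loops passing over and under a single strand in the HOMFLYPT skein of the annulus. Webs similar to our $T_m$ occur in affine web categories \cite{QW, SW}. The product over roots of unity is the classical root-squaring identity of Dandelin and Graeffe, with $n$ in place of $2$. What we add is the factorization for every $k$, and the telescoping argument. These two steps replace the identity relating power elementary polynomials in ranks $d$ and $d-1$, the homogeneity and commutation lemmas, and the splitting of edges into strands of weight $1$ \cite[Proposition~7, Lemmas~6, 10, 12]{BH}. This splitting was the source of the additional hypothesis.

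Threaded knots have also been identified with values of a Frobenius homomorphism, by Higgins \cite{Hig} for $d=3$, and by Kim, L\^e and Wang \cite{KLW} for stated skein modules when $[d]_q!\neq0$. Those results go further than transparency, and need much more machinery. See \cite{G2, HW, PGL} for the annulus method applied to other groups.

\section{Webs and three skein relations}
\label{sect:Webs}

\subsection{The skein module}

We use the skein module of \cite[\S1]{BH}, which is built on the webs of Cautis, Kamnitzer and Morrison \cite[\S2]{CKM}. Fix $d\geq2$.

A \emph{web} in $M$ is an embedded oriented ribbon graph whose edges are directed and have weights in $\{1,\dots,d-1\}$. Closed loops are allowed, and count as edges. At a trivalent vertex, either two edges of weights $a$ and $b$ \emph{merge} into an edge of weight $a+b$, or such an edge \emph{splits} into two. There are also bivalent vertices, where edges of weights $a$ and $d-a$ both end or both begin. These carry a \emph{tag} pointing to one side of the graph. (Tags are the stumps of \cite{BH}, retracted to infinitesimal length.)

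Diagrams may also show the weights $0$ and $d$. An edge of weight $0$ is erased. An edge of weight $d$ is erased as well, and its ends become tags. At a merge vertex the tag points to the side where the erased edge was attached, and at a split vertex it points to the other side \cite[\S2.1]{CKM}.

The space $\SSS(M)$ is spanned over $\C$ by the isotopy classes of webs, subject to local relations. We only need the following three.

\begin{enumerate}
\item[(R1)] \emph{Associativity} \cite[(2.6)]{CKM}. The two ways of merging three adjacent edges of weights $a$, $b$, $c$ are equal, as in Figure~\ref{fig:Relations}. The case $a+b+c=d$ is included.

\item[(R2)] \emph{Tag cancellation} \cite[(2.3), (2.12)]{CKM}. A strand whose successive weights are $k$, $d-k$, $k$, separated by two tags on the same side, is equal to $(-1)^{k(d-k)}$ times the plain strand of weight $k$.

\item[(R3)] \emph{Braiding} \cite[Figure~5]{BH}. An upward edge of weight $k$ and a leftward edge of weight $j$ can cross in two ways. With suitable names $\sigma_+$ and $\sigma_-$ for these two crossings,
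$$
\sigma_\pm=(-1)^{jk}q^{\pm\frac{jk}d}\sum_{m+l=j}(-q)^{\mp m}D_{m,l},
$$
where $0\leq m\leq k$ and $0\leq l\leq d-k$, and where $D_{m,l}$ is the web of Figure~\ref{fig:Relations}. (This is the ladder web of \cite{BH}, turned by $45^\circ$.)
\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.8]
\draw[web] (0,.7) node[below]{$a$}--(1,2.5);
\draw[web] (1,.7) node[below]{$b$}--(1.5,1.6);
\draw[web] (2,.7) node[below]{$c$}--(1.5,1.6);
\draw[web] (1.5,1.6)--(1,2.5);
\draw[web] (1,2.5)--(1,3.4) node[above]{$a+b+c$};
\node[font=\normalsize] at (2.75,2) {$=$};
\begin{scope}[xshift=3.5cm]
\draw[web] (0,.7) node[below]{$a$}--(.5,1.6);
\draw[web] (1,.7) node[below]{$b$}--(.5,1.6);
\draw[web] (2,.7) node[below]{$c$}--(1,2.5);
\draw[web] (.5,1.6)--(1,2.5);
\draw[web] (1,2.5)--(1,3.4) node[above]{$a+b+c$};
\end{scope}
\node[font=\normalsize] at (8.7,2) {$D_{m,l}=$};
\begin{scope}[xshift=12cm]
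\diamondweb
\end{scope}
\end{tikzpicture}
\caption{Associativity, and the web $D_{m,l}$ with $j=m+l$}
\label{fig:Relations}
\end{figure}

\subsection{The skein algebra}

For an oriented surface $S$, the \emph{skein algebra} $\SSS(S)$ is the space $\SSS(S\times[0,1])$, where two webs are multiplied by stacking the second above the first.

\section{Threading and transparency}
\label{sect:Thread}

Let $L$ be an oriented framed knot in $M$. For a monomial $P=e_{j_1}e_{j_2}\cdots e_{j_r}$, let $L^{[P]}$ consist of $r$ copies of $L$, pushed off along the framing and given the weights $j_1$, \dots, $j_r$. Their order is immaterial, since two copies can be exchanged by an isotopy near $L$. Extend this by linearity to all $P\in\C[e_1,\dots,e_{d-1}]$.

The polynomial $P$ is \emph{transparent} if $L^{[P]}\sqcup W=L'^{[P]}\sqcup W$ in $\SSS(M)$ whenever $L$ and $L'$ are disjoint from the web $W$ and are isotopic in $M$ as oriented framed knots. The isotopy is allowed to meet $W$.

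\section{Power elementary polynomials}
\label{sect:Pols}

Set $e_0=e_d=1$, and consider the polynomial
$$
C(t)=\sum_{j=0}^d(-1)^je_jt^j
$$
with coefficients in $\C[e_1,\dots,e_{d-1}]$. If $g\in\SLd(\C)$ and if $e_j(g)$ is the $j$--th elementary symmetric function of its eigenvalues, substituting $e_j(g)$ for $e_j$ turns $C(t)$ into $\det(1-tg)$. Every point of $\C^{d-1}$ is of the form $\big(e_1(g),\dots,e_{d-1}(g)\big)$, as companion matrices show. By the fundamental theorem on symmetric polynomials, there is therefore a unique $\PP\in\Z[e_1,\dots,e_{d-1}]$ such that
$$
e_i(g^n)=\PP\big(e_1(g),\dots,e_{d-1}(g)\big)\quad\text{for all }g\in\SLd(\C).
$$
For $i=0$ and $i=d$, this polynomial is the constant $1$.

\begin{lem}
\label{lem:Graeffe}
$\displaystyle\prod_{\zeta^n=1}C(\zeta t)=\sum_{i=0}^d(-1)^i\,\PP\,t^{ni}$.
\end{lem}

\begin{proof}
Evaluated at $g\in\SLd(\C)$, this reads $\prod_{\zeta^n=1}\det(1-\zeta tg)=\det(1-t^ng^n)$, which follows from $\prod_{\zeta^n=1}(1-\zeta x)=1-x^n$.
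\end{proof}

\section{A factorization in the annulus}
\label{sect:Annulus}

We draw the annulus $A=S^1\times[0,1]$ as a square whose left and right sides are identified. Fix $k\in\{1,\dots,d-1\}$. Let $I$ be an upward arc of weight $k$ joining the two boundary circles of $A$, placed at mid-height in $A\times[0,1]$. Let $\Ak$ be the space spanned by the webs in $A\times[0,1]$ with the same ends as $I$, modulo isotopy and the skein relations. Gluing annuli end to end makes $\Ak$ an associative algebra with unit $I$. In a product $YZ$, the web $Y$ is drawn in the lower half of the square.

Take the core circle of $A$, directed leftward and framed horizontally, and push it over or under $I$. This gives two knots $L_+$ and $L_-$, where $L_\pm$ forms the crossing $\sigma_\pm$ with $I$. Set
$$
\rho_\pm(P)=L_\pm^{[P]}\sqcup I\in\Ak .
$$
Multiplication in $\Ak$ puts parallel loops side by side, so $\rho_\pm\colon\C[e_1,\dots,e_{d-1}]\to\Ak$ is an algebra homomorphism. Its image is central, because a loop close to the top or bottom face of $A\times[0,1]$ slides past any web.

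We need two families of webs, shown in Figure~\ref{fig:TX}. Each is obtained from $I$ by adding one edge that splits off to the left, goes once around $A$, and merges back from the right. In $T_m$, for $0\leq m\leq k$, this edge has weight $m$ and the split comes first along $I$. In $X_l$, for $0\leq l\leq d-k$, it has weight $l$ and the merge comes first. Thus $T_0=X_0=I$. Collect these webs in the polynomials
$$
T(t)=\sum_{m=0}^k(-1)^{km}\,T_m\,t^m,\qquad X(t)=\sum_{l=0}^{d-k}(-1)^{(k+1)l}\,X_l\,t^l .
$$

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.8]
\annulus
\draw[web] (0,0)--node[right]{$k$}(0,1.4);
\draw[web] (0,1.4)--node[right]{$k-m$}(0,2.6);
\draw[web] (0,2.6)--node[right]{$k$}(0,4);
\draw[web] (0,1.4)--node[below]{$m$}(-2,2);
\draw[web] (2,2)--node[above]{$m$}(0,2.6);
\node[font=\normalsize] at (0,-.5) {$T_m$};
\begin{scope}[xshift=5.2cm]
\annulus
\draw[web] (0,0)--node[right]{$k$}(0,1.4);
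\draw[web] (0,1.4)--node[right]{$k+l$}(0,2.6);
\draw[web] (0,2.6)--node[right]{$k$}(0,4);
\draw[web] (0,2.6)--node[above]{$l$}(-2,2);
\draw[web] (2,2)--node[below]{$l$}(0,1.4);
\node[font=\normalsize] at (0,-.5) {$X_l$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\annulus
\draw[web] (0,0)--node[right]{$k$}(0,1.4);
\draw[web] (0,2.6)--node[right]{$k$}(0,4);
\draw[web] (0,2.6)--node[below right]{$d-k$}(-2,2);
\draw[web] (2,2)--node[below right]{$d-k$}(0,1.4);
\draw[thick] (0,1.4)--(-.2,1.6) (0,2.6)--(-.2,2.8);
\node[font=\normalsize] at (0,-.5) {$X_{d-k}$};
\end{scope}
\end{tikzpicture}
\caption{The webs $T_m$ and $X_l$, and the case $l=d-k$}
\label{fig:TX}
\end{figure}

\begin{lem}
\label{lem:Factor}
Let $F_\pm(t)=\rho_\pm\big(C(q^{\mp\frac kd}t)\big)$, where $\rho_\pm$ is applied to each coefficient. Then
$$
F_\pm(t)=T(q^{\mp1}t)\,X(t).
$$
\end{lem}

\begin{proof}
If $m+l=j$, then $km+(k+1)l=(k+1)j-m$. Comparing the coefficients of $t^j$, we therefore have to show that
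\begin{equation}
\label{eq:Coefficients}
\rho_\pm(e_j)=(-1)^{jk}q^{\pm\frac{jk}d}\sum_{m+l=j}(-q)^{\mp m}\,T_mX_l\qquad\text{for }0\leq j\leq d .
\end{equation}
For $j=0$, both sides are $I$.

Let $1\leq j\leq d-1$, and apply (R3) to the only crossing of $\rho_\pm(e_j)$. This gives the right-hand side of \eqref{eq:Coefficients}, with $T_mX_l$ replaced by the first web of Figure~\ref{fig:Proof}. Slide the left vertex of that web around $A$, along the edge of weight $j$. In the resulting second web, three adjacent edges of weights $k-m$, $m$, $l$ merge together. By (R1) we may merge the first two of them first, and this gives the third web, which is $T_mX_l$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85]
\annulus
\diamondweb
\node[font=\normalsize] at (2.6,2) {$=$};
\begin{scope}[xshift=5.2cm]
\annulus
\draw[web] (0,0)--node[right]{$k$}(0,1);
\draw[web] (0,1)--node[below]{$m$}(-2,1.3);
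\draw[web] (0,1)--node[left]{$k-m$}(0,2);
\draw[web] (0,2)--node[left]{$k+l$}(0,3);
\draw[web] (0,3)--node[above]{$l$}(-2,2.7);
\draw[web] (0,3)--node[right]{$k$}(0,4);
\draw[web] (2,1.3)--node[below left]{$m$}(1,2);
\draw[web] (2,2.7)--node[above left]{$l$}(1,2);
\draw[web] (1,2)--node[above]{$j$}(0,2);
\node[font=\normalsize] at (2.6,2) {$=$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\annulus
\draw[web] (0,0)--node[right]{$k$}(0,.7);
\draw[web] (0,.7)--node[below]{$m$}(-2,1.1);
\draw[web] (0,.7)--node[right]{$k-m$}(0,1.6);
\draw[web] (2,1.1)--node[above]{$m$}(0,1.6);
\draw[web] (0,1.6)--node[left]{$k$}(0,2.4);
\draw[web] (2,2.9)--node[below]{$l$}(0,2.4);
\draw[web] (0,2.4)--node[right]{$k+l$}(0,3.3);
\draw[web] (0,3.3)--node[above]{$l$}(-2,2.9);
\draw[web] (0,3.3)--node[right]{$k$}(0,4);
\end{scope}
\end{tikzpicture}
\caption{One isotopy and one use of associativity}
\label{fig:Proof}
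\end{figure}

For $j=d$, the only term is the one with $m=k$ and $l=d-k$. The web $T_k$ is an arc winding once to the left. After its edge of weight $d$ is erased, $X_{d-k}$ is an arc winding once to the right. The erased edge was attached to the left of this arc at the merge and to its right at the split, so both tags point to the left, as in Figure~\ref{fig:TX}. By (R2), $T_kX_{d-k}=(-1)^{k(d-k)}I$. The right-hand side of \eqref{eq:Coefficients} is then $(-1)^{dk+k+k(d-k)}I=I=\rho_\pm(e_d)$.
\end{proof}

\begin{prop}
\label{prop:Annulus}
If $q^{2n}=1$, then $q^{-\frac{nik}d}\rho_+\big(\PP\big)=q^{\frac{nik}d}\rho_-\big(\PP\big)$ for every $i$.
\end{prop}

\begin{proof}
We work in the power series ring $\Ak[[t]]$, where every series with constant term $I$ is invertible. By Lemma~\ref{lem:Factor}, the central series $R(t)=F_-(t)F_+(t)^{-1}$ satisfies
$$
R(t)=T(qt)\,T(q^{-1}t)^{-1}.
$$
If $s$ is the order of $q^2$, the following product telescopes:
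$$
R(q^{2s-2}t)\cdots R(q^2t)\,R(t)=T(q^{2s-1}t)\,T(q^{-1}t)^{-1}=I .
$$
The group of $n$--th roots of unity is a disjoint union of cosets of the subgroup generated by $q^2$. Replacing $t$ by $\zeta t$ for one $\zeta$ in each coset and multiplying, we obtain $\prod_{\zeta^n=1}R(\zeta t)=I$. Since $F_+$ and $F_-$ are central, this means that
$$
\prod_{\zeta^n=1}F_+(\zeta t)=\prod_{\zeta^n=1}F_-(\zeta t).
$$
By Lemma~\ref{lem:Graeffe}, the coefficient of $t^{ni}$ in $\prod_{\zeta^n=1}F_\pm(\zeta t)$ is $(-1)^iq^{\mp\frac{nik}d}\rho_\pm\big(\PP\big)$.
\end{proof}

\section{Transparent and central skeins}
\label{sect:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Transparent}]
Since $q^{\frac{2n}d}=1$, we have $q^{2n}=1$ and $q^{\frac{nik}d}=q^{-\frac{nik}d}$. Proposition~\ref{prop:Annulus} then gives $\rho_+\big(\PP\big)=\rho_-\big(\PP\big)$ in $\Ak$, for every $k$.

A generic isotopy of a knot $L$ misses the vertices of a web $W$, and passes through its edges transversely, one point at a time. It suffices to consider one such passage, through an edge of weight $k$. At the moment of contact, adjust the framing of $L$ near the contact point so that it is tangent to the edge. Thicken $L$ along its framing to an annulus $A$, oriented so that $L$ crosses the edge from right to left, and then to a thin solid torus $A\times[0,1]$ oriented like $M$. After any twisting of the ribbon of the edge has been pushed outside, $W$ meets this solid torus exactly in $I$.

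The positions of $L$ just before and just after the passage are $L_+$ and $L_-$, in some order. Adding the part of $W$ that lies outside the solid torus defines a linear map $\Ak\to\SSS(M)$, which sends $\rho_\pm(P)$ to $L_\pm^{[P]}\sqcup W$. For $P=\PP$, these two skeins are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Central}]
Place the threaded link below a web $W$ in $S\times[0,1]$, and lift its components to the corresponding positions above $W$, one at a time. At each step, $W$ and the other threaded components form a linear combination of webs, so Theorem~\ref{thm:Transparent} shows that the skein is unchanged. Hence the threaded link commutes with every web.
\end{proof}

\begin{rem}
If we only assume that $q^{2n}=1$, the same argument shows that each passage through an edge of weight $k$ multiplies $L^{[\PP]}\sqcup W$ by $q^{\pm\frac{2nik}d}$. For $d=2$, this is the sign found by L\^e \cite{Le}.
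\end{rem}

\end{document}
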